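\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\bd}{\partial}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}

\begin{document}

\title{Tuning polynomials of disjoint type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
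Let $f_0$ be a polynomial of degree $d$ with $d-1$ distinct superattracting cycles. We show that straightening extends to a continuous bijection from the set of polynomials whose rational lamination contains that of $f_0$ onto the product of $d-1$ Mandelbrot sets. No primitivity is assumed and no parabolic parameter is left out. The inverse is continuous in each variable separately. It is continuous at a point if and only if the polynomial it produces has no two critical orbits converging to the same parabolic cycle. This carries the Petersen--Zakeri parametrization of lemon limbs to all degrees and all combinatorics of disjoint type, and shows that the continuous extension they expected fails on a countable set.
\end{abstract}

\maketitle
\tableofcontents

\section{An overview}

Every hyperbolic component of the Mandelbrot set $\MM$ generates a homeomorphic copy of $\MM$, by the work of Douady and Hubbard \cite{DH2} (see also \cite{Ha}). In degree $d$, the natural counterpart of its center is a polynomial $f_0$ with $d-1$ distinct superattracting cycles. One would like to replace each of these cycles by an arbitrary quadratic polynomial with connected Julia set, and so obtain a copy of $\MM^{d-1}$. Inou and Kiwi \cite{IK} did this when $f_0$ is \emph{primitive}, meaning that its bounded Fatou components have disjoint closures.

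When Fatou components touch, a point of contact can become parabolic and the quadratic-like restrictions can disappear. Epstein and Yampolsky \cite{EY} treated a family of such cubics by intertwining surgery. Petersen and Zakeri \cite{PZ} treated the cubics in which one superattracting cycle is a fixed point and the other is attached to its basin at a periodic internal angle $t$. Their main theorem says that straightening is a homeomorphism from a locus $\LL_{\rm ren}(t)$ onto a product $\check{\MM}_t\times\check{\MM}_0$ of finitely punctured Mandelbrot sets. They consider it plausible that the inverse extends continuously wherever at least one coordinate is not a puncture \cite[\S2, Problem 3]{PZ}.

In this paper we remove the restrictions on the degree and on the combinatorics, and we fill in the punctures. Tuning turns out to be always possible and unique. We also find exactly where it is discontinuous. Besides the points where two touching small Julia sets become parabolic together, there are points where one is parabolic and the critical orbit of the other lands on the point of contact. These give a negative answer to the problem just mentioned.

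Several other results border on ours. For arbitrary hyperbolic postcritically finite $f_0$, Inou and Kiwi proved that straightening is injective on renormalizable maps and attains all hyperbolic parameters. Shen and Wang \cite{SW} proved surjectivity in the primitive case. Inou and Wang \cite{IW} tuned critically periodic unicritical polynomials, primitive or not, by polynomials without parabolic fixed points. Outside the disjoint type, straightening is in general discontinuous by a theorem of Inou \cite{I}, so disjoint type is the natural range for our statements. The copies of $\MM$ that we find in parabolic slices are akin to the parabolic Mandelbrot set of Petersen and Roesch \cite{PR} (see also \cite{Lo}), but we do not use parabolic-like maps.

\section{Statement of results}

Let $\CC(d)\subset\C^{d-1}$ be the connectedness locus of monic centered polynomials of degree $d\ge2$. The \emph{rational lamination} $\la_f$ of $f\in\CC(d)$ identifies two rational angles when their external rays co-land. Throughout, $f_0\in\CC(d)$ has $d-1$ distinct superattracting cycles, of periods $p_1,\dots,p_{d-1}$. Following \cite{IK}, set
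$$
\CC(f_0)=\{f\in\CC(d):\la_f\supset\la_{f_0}\}.
$$
Each $f\in\CC(f_0)$ has $d-1$ small filled Julia sets. In \S\ref{sec:def} we assign a parameter $\chi_i(f)\in\MM$ to the $i$-th one. It is the usual straightening whenever that set is the filled Julia set of a quadratic-like restriction of $f^{p_i}$.

\begin{thmx}[Existence and uniqueness of tuning]\label{A}
The map $\chi=(\chi_1,\dots,\chi_{d-1}):\CC(f_0)\to\MM^{d-1}$ is a continuous bijection.
\end{thmx}

We call $\tau=\chi^{-1}$ the \emph{tuning map}. An orbit that lands on a cycle is considered to converge to it.

\begin{thmx}[Points of continuity]\label{B}
The map $\tau$ is continuous in each variable separately. It is continuous at $c\in\MM^{d-1}$ if and only if no two critical orbits of $\tau(c)$ converge to the same parabolic cycle.
\end{thmx}

\begin{corx}\label{C}
\begin{enumerate}
\item[(i)] There is a finite set $F\subset\MM$ such that $\tau$ maps $(\MM\sm F)^{d-1}$ homeomorphically onto a set of polynomials having $d-1$ quadratic-like renormalizations.
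\item[(ii)] $\chi$ is a homeomorphism, or equivalently $\CC(f_0)$ is compact, if and only if no two periodic bounded Fatou components of $f_0$ from different cycles touch.
\end{enumerate}
\end{corx}

To describe the case of lemon limbs, let $c(s)$ be the landing point of the parameter ray of $\MM$ at a rational angle $s$. For $t$ periodic under doubling, put
$$
F_t=\{c(s): s\text{ is in the orbit of }t\},\qquad
E_t=\{c(s): s\text{ is in the grand orbit of }t\}.
$$
Thus $\check{\MM}_t=\MM\sm F_t$, $F_0=\{1/4\}$, and $E_0$ consists of $1/4$ and the dyadic tips.

\begin{thmx}[Lemon limbs]\label{D}
The parametrization $\check{\MM}_t\times\check{\MM}_0\to\LL_{\rm ren}(t)$ of \cite{PZ} extends to a separately continuous injection of $\MM\times\MM$ into the lemon limb $\LL(t)$. The set of discontinuities of this extension is
$$
(F_t\times E_0)\cup(E_t\times F_0),
$$
and the original parametrization has no limit at any point of this set.
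\end{thmx}

For example, there is no limit at $(c(t),-2)$, although $-2\in\check{\MM}_0$. On the other hand, each slice $\{c\}\times\MM$ is embedded, including those with $c\in F_t$. This gives the copies of $\MM$ anticipated in \cite[\S2, Problem 4]{PZ}.

The proofs are arranged as follows.
\begin{itemize}
\item In \S\ref{sec:cont} we prove that $\CC(f_0)$ and $\chi$ behave well under limits, unless two critical points fall into one cycle of parabolic basins. As in \cite{PZ}, the tool is the description of Hausdorff limits of rays in \cite{PZH}. We then bound the number of critical points that can fall into parabolic basins.
\item In \S\ref{sec:inj} we prove injectivity by a puzzle argument that allows parabolic vertices. A small surgery takes care of irrationally indifferent cycles.
\item In \S\ref{sec:surj} we deduce surjectivity by taking limits in one coordinate at a time. No global surgery is needed.
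\item In \S\ref{sec:tune} we prove Theorem~\ref{B} and its consequences.
\end{itemize}
We do not describe the cluster set of $\tau$ at a discontinuity, and we do not address quasiconformality of the embeddings of $\MM$.

\section{Rays, gaps and multipliers}

We write $\m_d$ for multiplication by $d$ on $\R/\Z$, $Q_c(z)=z^2+c$, and $R_f(\theta)$ for the external ray at angle $\theta$. We abbreviate quasiconformal to qc.

\subsection{Polynomials}

A \emph{leaf} of $\la_f$ is a pair of distinct equivalent angles, or the curve formed by their rays and landing point. The relation $\la_f$ is closed in $(\Q/\Z)^2$. Irrational angles that no leaf separates form \emph{unlinked classes}, and the infinite ones are called \emph{gaps}. A point \emph{lies in} an unlinked class if no rational ray lands at it and no leaf separates it from the rays of the class. A critical point lies in every class on which $\m_d$ is not injective \cite{K1}. We use three known facts.
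\begin{enumerate}
\item[(P1)] \emph{Stability} \cite{DH1,GM}. If a rational ray of $f$ lands at an eventually repelling point, the closed ray moves continuously when $f$ is perturbed in $\CC(d)$. Two such rays whose landing points are not precritical co-land for nearby maps if and only if they do for $f$.
\item[(P2)] \emph{Separation} \cite{GM}. The closed rays fixed by $f^N$ cut the plane into \emph{regions}. Each region contains exactly one object that is either a fixed point of $f^N$ or an $f^N$-invariant parabolic basin.
\item[(P3)] \emph{Realization} \cite{K1,K2}. Every $\la_f$ is also the lamination of a polynomial without irrationally indifferent cycles. For such a polynomial, periodic gaps correspond bijectively to periodic bounded Fatou components.
\end{enumerate}
A \emph{center} of $f$ is an attracting or irrationally indifferent periodic point, or a periodic parabolic basin.

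\begin{lemma}\label{centers}
Each center lies in a periodic gap, and this is a bijection between centers and periodic gaps. A critical point lies in each cycle of gaps.
\end{lemma}

\begin{proof}
Let the center $a$ be fixed by $f^N$. In a puzzle made of rational rays and an equipotential, $f^N$ maps a piece around $a$ properly onto a larger piece around $a$. The degree is at least $2$, by the Schwarz lemma or because $a$ contains a critical point of $f^N$. So $a$ lies in a periodic gap on which $\m_d^N$ is not injective. By (P2) a gap contains at most one center.

Conversely, let $L$ be a gap fixed by $\m_d^N$. The regions depend only on $\la_f$. Applying (P2) to the polynomial in (P3), we see that the region of $L$ contains no other invariant gap and no invariant class of rational angles. The object that (P2) provides for $f$ is therefore a center lying in $L$.
\end{proof}

Let $a$ be a fixed point of $f^N$. Its \emph{reduced multiplier} $\mu(a)\in\ov\D$ is $(f^N)'(a)$ if $a$ is not repelling. If $a$ is repelling, it is $e^{2\pi ip/q}$, where $p/q$ is the rotation number of the rays at $a$. So $\mu(a)=1$ exactly when a ray fixed by $f^N$ lands at $a$.

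\begin{lemma}\label{mu}
For fixed $N$, $\mu$ is a continuous function of $(f,a)$, and it is locally constant where $a$ is repelling.
\end{lemma}

\begin{proof}
The second claim follows from (P1). The first follows from Yoccoz's inequality \cite{Hu}, which gives $|\log\rho-2\pi ip/q|^2\le C\log|\rho|$ for a repelling multiplier $\rho$, with $C$ depending only on the degree.
\end{proof}

\subsection{Quadratic polynomials}

Write $\la(c)$ for the lamination of $Q_c$, and call $c$ \emph{irrational} if $Q_c$ has an irrationally indifferent cycle. Let $H$ be a hyperbolic component of period $k$. It has a lamination $\la_H$ with a critical gap $G_H$, and a small copy $\MM_H=\{c:\la(c)\supset\la_H\}$. The \emph{root} of $G_H$ is the landing point of its boundary rays fixed by $\m_2^k$. Define $r_H:\MM\to\ov\D$ to be the multiplier on $\ov H$, constant on each limb attached to $H$, and $1$ elsewhere. Where $r_H(c)\neq1$, let $w_H(c)$ be the analytic continuation of the attracting point in $G_H$. The following facts come from \cite{DH1,Hu,M,Sc}.
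\begin{enumerate}
\item[(Q1)] The parameters with a given lamination form either a single point with all cycles repelling, or a hyperbolic component with its root and irrational boundary points, or a set of infinitely renormalizable parameters. The closure of a non-hyperbolic interior component lies in a set of the last kind. $\MM$ is locally connected at parabolic and Misiurewicz parameters.
\item[(Q2)] $r_H$ is continuous. The cycles of $Q_c$ with $\mu\ne1$ (for their exact period) are those of the points $w_H(c)$, one for each $H$ with $r_H(c)\ne1$, and $\mu(w_H(c))=r_H(c)$. If $r_H(c)=r_H(c')$ for all $H$, then $c=c'$, or both are infinitely renormalizable and $\la(c)=\la(c')$.
\item[(Q3)] Suppose $c^n\to c'\in\ov H$ and $r_H(c^n)\neq1$. For large $n$, any given leaf of $\la_H$ is a leaf of $\la(c^n)$ that does not separate $w_H(c^n)$ from $G_H$. For $c\in\MM_H$, the only fixed points of $Q_c^k$ not separated from $G_H$ by a leaf of $\la_H$ are the root and, if $r_H(c)\ne1$, the point $w_H(c)$.
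\item[(Q4)] The characteristic leaf of a primitive component of period $>1$ is a limit of characteristic leaves of larger wakes.
\end{enumerate}

\begin{lemma}\label{many}
Suppose all cycles of $Q_c$ are repelling, and let $E$ be a finite set of preperiodic points. There is a finite set of angles $A$ such that every other angle is separated from $c$ by a leaf landing outside the grand orbit of $E$. If $c$ is Misiurewicz, $A$ consists of the angles landing at $c$. Otherwise its angles are irrational.
\end{lemma}

\begin{proof}
Collapse each set of points of the Julia set that no leaf separates. By \cite{K2} the quotient is a dendrite, each of its points carries finitely many angles, preperiodic points have trivial fibers, and preperiodic points are dense in every arc. Let $A$ be the set of angles carried by the image of $c$. It suffices to show that every open arc $I$ of the dendrite contains a preperiodic point outside the grand orbit of $E$.

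Suppose not. Then the union $X$ of the forward images of $I$ contains only finitely many periodic points. Choose short arcs $J_1,\dots,J_s\subset X$, one in each branch at these points that $X$ enters. Any subarc of $J_a$ contains a preperiodic point. Since periodic points repel, it contains a smaller arc that some iterate maps homeomorphically onto some $J_b$. So for each $a$ there is a $b$ such that infinitely many disjoint subarcs of $J_a$ map onto $J_b$ in this way. Following a cycle of the map $a\mapsto b$, we find infinitely many periodic points in $X$, a contradiction.
\end{proof}

\subsection{Limits of rays}

Call $f\in\CC(d)$ \emph{simple} if each cycle of parabolic basins attracts only one critical point, counting multiplicity. For $d=2$, part (i) of the next lemma is due to Lavaurs \cite[Expos\'e XVII]{DH1}.

\begin{lemma}\label{rays}
Let $f$ be simple and $f_n\to f$ in $\CC(d)$.
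\begin{enumerate}
\item[(i)] For rational $\theta$, the landing point of $R_{f_n}(\theta)$ tends to that of $R_f(\theta)$.
\item[(ii)] Let $\ell$ be a leaf of every $\la_{f_n}$, hence of $\la_f$. If $a_n\to a$, where $a$ is a periodic point of $f$ not on $\ell$, then $a_n$ and $a$ lie on the same side of $\ell$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a Hausdorff limit of the closed rays at angle $\theta$, and let $w$ be the landing point of $R_f(\theta)$. We show that $L\sm\ov{R_f(\theta)}$ lies in preimages of parabolic basins. This gives (i). It also gives (ii), because $a$ can then be joined to an external ray by a path that avoids the two limit sets.

Suppose $\theta$ has period $q$. By \cite{PZH}, if $L\ne\ov{R_f(\theta)}$ then $w$ is parabolic, and the rest of $L$ consists of fixed points of $f^q$ and analytic arcs in parabolic basins. On a neighborhood of each arc, $f^q$ is conjugate to a translation. If $L$ meets the Julia set in a point other than $w$, then some basin attached to $w$ contains two critical points of $f^q$. These basins have exact period $q$, so simplicity excludes this. Thus all the arcs are loops based at $w$. By \cite{PZH} they lie in finitely many closed Jordan domains $\ov D$, each bounded by such a loop.

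We claim that $\Delta=\ov D\sm\{w\}$ contains no postcritical point. Let $B\supset\Delta$ be the basin. The map $f^q|_B$ is conjugate to $b(z)=(3z^2+1)/(z^2+3)$ on $\D$, and it maps $\Delta$ homeomorphically to itself. Its critical point $\om$ is not in $\Delta$. The Fatou coordinate $\Phi:B\to\C$ with $\Phi(\om)=0$ is a covering over $\C\sm\Z$ and is injective on $\Delta$. The set $\Phi(\Delta)/\Z$ is a closed punctured disk around one end of $\C/\Z$, say the upper one.

If the claim fails, this disk contains the point $0$. Join $0$ to the upper end by a simple arc in the disk. In the sphere with three marked points, this arc is isotopic to the vertical half-line. So $(\Phi|_\Delta)^{-1}(0)$ is the value at $0$ of the branch of $\Phi^{-1}$ on the upper half-plane that extends the inverse Fatou coordinate of the petal. The model $b$ shows that this value is $\om$, a contradiction.

Now let $\m_d^l(\theta)$ be periodic. By the claim, each $\ov D$ lifts under $f^l$ to closed disks, each containing just one preimage of the parabolic point. Since $L$ is connected and meets the basin of infinity only in $R_f(\theta)$, it can meet only the lifts attached to $w$.
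\end{proof}

\section{The straightening map}\label{sec:def}

Let $\Theta_i$ be the closure of the gap of $\la_{f_0}$ containing the $i$-th critical point. The endpoints of each complementary interval of $\Theta_i$ form a leaf, which we call a \emph{boundary leaf}. Collapsing these intervals gives a monotone map $\pi_i:\R/\Z\to\R/\Z$ that semiconjugates $\m_d^{p_i}|_{\Theta_i}$ to $\m_2$. When $i$ is understood, $\hat t$ denotes a point of $\Theta_i\cap\pi_i^{-1}(t)$, and $F=f^{p_i}$, $F_n=f_n^{p_i}$.

For $f\in\CC(f_0)$, let $K_i=K_i(f)$ be the filled Julia set minus the open wakes behind the boundary leaves of $\Theta_i$. Let $\la_i(f)$ identify rational angles $s,t$ when $R_f(\hat s)$ and $R_f(\hat t)$ co-land. We take the following from \cite{IK}: $F(K_i)=K_i$; each $\la_i(f)$ is the lamination of a quadratic polynomial; and $\la_f$ is determined by the $\la_i(f)$.

A leaf of $\la_f$ that separates two points of $\Theta_i$ projects to a leaf of $\la_i(f)$, since rays of crossing leaves co-land. So the gaps of $\la_i(f)$ correspond to the gaps of $\la_f$ inside $\Theta_i$. Two different sets among the $f^j(K_i)$ are separated by a boundary leaf. They therefore share at most one point, which is a periodic landing point.

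We define $\chi_i(f)$ according to the three cases of (Q1).
\begin{enumerate}
\item[(a)] If just one parameter has the lamination $\la_i(f)$, it is $\chi_i(f)$.
\item[(b)] Suppose $\la_i(f)=\la_H$, where $H$ has period $k$. The lift of $G_H$ contains a center by Lemma~\ref{centers}. If it is a parabolic basin, $\chi_i(f)$ is the root of $H$. If it is a point $a$, then $\chi_i(f)$ is the point of $\ov H$ with multiplier $(F^k)'(a)$.
\item[(c)] Otherwise $\la_i(f)\supset\la_H$ for components $H$ of arbitrarily large period $k$. For large $k$, the root of the lift of $G_H$ is repelling, and all boundary leaves of this lift land at preimages of the root. Finitely many of them, together with equipotentials, bound domains $Y^1\subset Y$ such that $F^k:Y^1\to Y$ is proper of degree $2$. The usual thickening makes this a quadratic-like map with connected Julia set. We let $\chi_i(f)$ be the point of $\MM_H$ with the same hybrid class.
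\end{enumerate}
A hybrid conjugacy respects co-landing of rational rays, non-repelling multipliers and deeper renormalizations. Hence (c) does not depend on $H$, and $\chi_i(f)$ agrees with the straightening of $F$ or $F^k$ whenever the quadratic-like restriction exists.

\begin{lemma}\label{dict}
Let $f\in\CC(f_0)$ and $c=\chi_i(f)$.
\begin{enumerate}
\item[(i)] $K_i$ contains exactly one critical point $\om_i$ of $f$, and $f$ is simple.
\item[(ii)] There is a bijection $w\mapsto\hat w$ from the periodic points of $Q_c$ to those of $F|_{K_i}$ that commutes with the dynamics and preserves $\mu$. Periodic parabolic basins correspond likewise.
\item[(iii)] For $w=Q_c^n(0)$ put $\hat w=F^n(\om_i)$. For $w$ periodic or of this form, a rational ray at angle $t$ lands at $w$ if and only if $R_f(\hat t)$ lands at $\hat w$. Moreover, $w$ and $\hat w$ lie on corresponding sides of every leaf of $\la(c)$.
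\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $c$ is Misiurewicz. Two rays $t,t+1/2$ land at $0$. Suitable lifts have the same image under $f$ and co-land, so they land at a critical point $\om_i\in K_i$. In all other cases $0$ lies in an unlinked class invariant under $t\mapsto t+1/2$, and a critical point $\om_i$ lies in the lift of that class.

Sets $K_i$ and their iterates meet only at periodic landing points. So the $\om_i$ are distinct, they account for all critical points, and no two of them are attracted by the same cycle of basins. This proves (i).

If a rational ray lands at a point of $K_i$, so does one with angle in $\Theta_i$. This matches the repelling and parabolic points, with their rotation numbers. The remaining periodic points and the basins are matched by Lemma~\ref{centers} and (b). Finally, the position of each point in (iii) is determined by its rays or by its unlinked class, and these correspond under $\pi_i$.
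\end{proof}

We write $\hat w_H(f)$ for the counterpart of $w_H(\chi_i(f))$.

\section{Continuity of straightening}\label{sec:cont}

\subsection{Simple limits}

\begin{lemma}\label{marked}
Let $f_n\to f$ in $\CC(f_0)$, with $\chi_i(f_n)\to c'\in\ov H$ and $r_H(\chi_i(f_n))\ne1$. If $r_H(c')\ne1$, then $r_H(\chi_i(f))=r_H(c')$ and $\hat w_H(f_n)\to\hat w_H(f)$. If $r_H(c')=1$, then $\hat w_H(f_n)$ tends to the root of the lift of $G_H$.
\end{lemma}

\begin{proof}
By (Q3) and Lemma~\ref{rays}(i), $\la_i(f)\supset\la_H$. Let $a$ be a limit of $\hat w_H(f_n)$. Then $\mu(a)=r_H(c')$ by Lemma~\ref{mu}. By Lemma~\ref{rays}(ii), $a$ lies in $K_i(f)$, and no lifted leaf of $\la_H$ separates it from the lift of $G_H$. Now apply the last part of (Q3).
\end{proof}

\begin{theorem}\label{cont}
If $f_n\in\CC(f_0)$ converge to a simple polynomial $f$, then $f\in\CC(f_0)$ and $\chi(f_n)\to\chi(f)$. In particular, $\chi$ is continuous.
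\end{theorem}

\begin{proof}
Lemma~\ref{rays}(i) gives $f\in\CC(f_0)$. Fix $i$, put $c=\chi_i(f)$, and assume $c^n=\chi_i(f_n)\to c'$. We must show $c=c'$.

\emph{Step 1. If $r_H(c')\ne1$, then $r_H(c)=r_H(c')$.} For $c'\in\ov H$ this is Lemma~\ref{marked}. Otherwise $c'$ is a non-root point of a limb of $H$. The characteristic leaf of this limb belongs to $\la(c^n)$ for large $n$, hence to $\la(c)$. So $c$ is in the same closed limb.

\emph{Step 2. $r_H(c)=r_H(c')$ for all $H$.} Let $H$ have period $k$ and $r_H(c)\ne1$. Then $a=\hat w_H(f)$ is a simple fixed point of $F^k$, and it continues to fixed points $a_n$ of $F_n^k$. Take an irrational angle $\theta$ in the region of $w_H(c)$ for $Q_c^k$. Then $a$ is in the region of $\hat\theta$ for $F^k$. For large $n$, every leaf fixed by $F_n^k$ is a leaf of $\la_f$. By Lemma~\ref{rays}(ii), $a_n$ is in the region of $\hat\theta$ for $F_n^k$.

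The region of $\theta$ for $Q_{c^n}^k$ contains a fixed point or an invariant basin, whose counterpart lies in the region of $\hat\theta$. By (P2) this counterpart is $a_n$. So, along a subsequence, $a_n$ is in the cycle of $\hat w_{H'}(f_n)$ for one component $H'$ of period $k$. Moreover $r_{H'}(c')=\mu(a)\ne1$.

Different $H$ give different $H'$. Thus, among the finitely many components of period $k$, at least as many have $r_H(c')\ne1$ as have $r_H(c)\ne1$. With Step 1 this proves Step 2.

\emph{Step 3.} By (Q2), it remains to treat infinitely renormalizable $c,c'$ with $\la(c)=\la(c')$. Take $H$ and $P=F^k:Y^1\to Y$ as in (c), and the corresponding restriction $P':Y'^1\to Y'$ of $Q_{c'}^k$. By (P1) they persist, giving maps $P_n:Y_n^1\to Y_n$ for $f_n$ and $P_n':Y_n'^1\to Y_n'$ for $Q_{c^n}$. We need to show that $P$ and $P'$ are hybrid equivalent after thickening. If $c^n\in\MM_H$ infinitely often, this is the continuity of quadratic straightening \cite{DH2}. Otherwise $P'$ straightens to a point of $\bd\MM$, and by \cite{DH2} a qc conjugacy is enough.

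Linearizing at the roots, we obtain uniformly qc maps $h_n:Y_n\sm Y_n^1\to Y_n'\sm Y_n'^1$ that match the boundary rays and conjugate $P_n$ to $P_n'$ on $\bd Y_n^1$. We choose them to extend as conjugacies to neighborhoods of definite size of the vertices. By Lemma~\ref{dict}, the two critical orbits leave $\ov{Y_n^1}$ and $\ov{Y_n'^1}$ at the same time. They do so at points $x_n,x_n'$ of corresponding sectors $W_n,W_n'$ behind a vertex.

The hyperbolic distance from $h_n(x_n)$ to $x_n'$ in $W_n'$ is bounded. Indeed, by linearization the filled Julia sets stay within bounded distance of the axes of the sectors. So only the depth in the sector matters, that is, the number of iterates the orbit then spends near the root. The root has trivial fiber for $Q_{c'}$, so we can fix a stable leaf close to it in each of its branches. In both planes, the pull-backs of these leaves along the root cut out neighborhoods in the filled Julia set that shrink geometrically. The depth is thus determined, up to a bounded error, by the position relative to these pull-backs. This position is the same in both planes by Lemma~\ref{dict}(iii).

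We may therefore modify $h_n$ on a hyperbolic ball of bounded radius so that $h_n(x_n)=x_n'$. The critical values lie behind corresponding leaves, so repeated lifting gives uniformly qc conjugacies from $P_n$ to $P_n'$. Any limit is a qc conjugacy between $P$ and $P'$ near their Julia sets.
\end{proof}

\subsection{Counting critical points in a limit}

Let $f_n\in\CC(f_0)$, $f_n\to f$ and $\chi(f_n)\to c$. After passing to a subsequence, $\om_i(f_n)$ tends to a critical point $\om_i$ of $f$. Call the index $i$ \emph{tame} if one of the following holds:
\begin{enumerate}
\item[(T1)] $c_i$ is neither parabolic nor Misiurewicz;
\item[(T2)] $\chi_i(f_n)=c_i$ for all $n$;
\item[(T3)] $c_i$ is Misiurewicz, and $R_f(\hat t)$ lands at an eventually repelling point for every lift $\hat t$ of an angle landing at $c_i$.
\end{enumerate}

\begin{proposition}\label{count}
Let $S$ be the set of tame indices with $c_i$ parabolic, and $W$ the set of indices that are not tame. At most $|S|+|W|$ critical points of $f$ fall into parabolic basins. For $i\in S$, the point $\om_i$ lies in a cycle of parabolic basins that attracts no other critical point. In particular, $f$ is simple if $|W|\le1$.
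\end{proposition}

\begin{proof}
\emph{Hyperbolic $c_i$.} The attracting cycles of the $f_n$ tend to an attracting cycle of $f$. The critical point it attracts is attracted stably, so it is $\om_i$.

\emph{Tame $i$ with all cycles of $Q_{c_i}$ repelling.} We show that $\om_i$ lies in no gap of $\la_f$. If $c_i$ is Misiurewicz and (T2) holds, then $\om_i$ maps to a periodic point whose reduced multiplier is a root of unity. So a rational ray lands at $\om_i$.

In the other cases apply Lemma~\ref{many} to $c_i$. Choose $E$ so that the leaves obtained are not precritical for $Q_{c_i}$, and their lifts land at eventually repelling points of $f$. These leaves persist for $\chi_i(f_n)$, with the critical value on the same side. By Lemma~\ref{dict} and (P1), their lifts are leaves of $\la_f$, and $F(\om_i)$ is in the closed side containing $\pi_i^{-1}(A)$. So a gap in which $F(\om_i)$ lies is contained in $\pi_i^{-1}(A)$. This set is finite unless $c_i$ is Misiurewicz. In that case it may contain intervals, but by (T3) their boundary leaves are stable, and $F(\om_i)$ is not behind them. Hence there is no such gap.

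\emph{Irrational $c_i\in\bd H$.} By Lemma~\ref{mu}, the cycles of $\hat w_H(f_n)$ tend to an irrationally indifferent cycle of $f$. For large $n$ these cycles avoid the boundary leaves, so they are distinct for distinct $i$. Their limits are simple periodic points, so they are distinct too. By Lemma~\ref{centers}, each limit cycle has its own critical point, which lies in a gap and is not attracted to an attracting or parabolic cycle. These critical points are not among those of the two previous paragraphs. This proves the bound.

\emph{Indices $i\in S$.} Let $B_n$ be the parabolic basin containing $\om_i(f_n)$, of period $N$. Let $\psi_n:(\D,0)\to(B_n,\om_i(f_n))$ conjugate $b(z)=(3z^2+1)/(z^2+3)$ to $f_n^N$. The point $\om_i$ is not in an attracting basin, since that is an open condition. So a limit $\psi$ of the $\psi_n$ is non-constant, and $V=\psi(\D)$ lies in a parabolic basin $B$.

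Put $x_k=f^{Nk}(\om_i)$. The hyperbolic distance from $b^k(0)$ to $b^{k+1}(0)$ tends to $0$. By Koebe's theorem, $\operatorname{dist}(x_k,\bd V)/|x_{k+1}-x_k|\to\infty$. Every other $f^N$-orbit $y_k$ in $B$ satisfies $|y_k-x_k|=O(|x_{k+1}-x_k|)$, so it enters $V$. If the orbit of $\om_j$ entered $V$, that of $\om_j(f_n)$ would enter $B_n$ for large $n$. This forces $j=i$.
\end{proof}

\begin{corollary}\label{line}
If $\chi(f_n)\to c$ and all coordinates but one are constant, then every limit $f$ of $f_n$ lies in $\CC(f_0)$ and $\chi(f)=c$. In particular, the fibers of $\chi$ are compact.
\end{corollary}

\section{Injectivity of straightening}\label{sec:inj}

\begin{theorem}\label{inj}
The map $\chi$ is injective.
\end{theorem}

\subsection{The puzzle}

Let $f\in\CC(f_0)$ and $c=\chi(f)$. Choose a finite forward invariant union of classes of $\la_f$ containing the following angles:
\begin{itemize}
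\item those landing at parabolic cycles or at critical points;
\item the endpoints of the complementary intervals of each $\Theta_i$ of length at least $d^{-p_i}$;
\item leaves separating the finitely many sets $\m_d^j(\Theta_i)$ from one another;
\item for each $i$, the lifted angles of the root of $G_H$ in cases (b) and (c) of \S\ref{sec:def}, and in case (a) the lifted angles of a Yoccoz puzzle for $Q_{c_i}$ whose pieces shrink to points \cite{Hu}.
\end{itemize}
Let $\Gamma_0$ be the union of these closed rays and the closed exterior of an equipotential, and put $\Gamma_m=f^{-m}(\Gamma_0)$. The components of $\C\sm\Gamma_m$ are the \emph{pieces} of depth $m$, and the landing points in $\Gamma_m$ are the \emph{vertices}.

Every boundary leaf of $\Theta_i$ appears at some depth. The pieces of depth $mp_i$ meeting $\Theta_i$ correspond, with their degrees, to the pieces of depth $m$ of the projected puzzle for $Q_{c_i}$. The orbit of $\om_j$ never enters a piece containing $\om_i$ if $j\ne i$.

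\subsection{Rigidity without irrational coordinates}

Suppose $\chi(\tilde f)=c$ as well and no $c_i$ is irrational. Then $\la_{\tilde f}=\la_f$, so the B\"ottcher conjugacy $h$ between the basins of infinity extends to homeomorphisms $\Gamma_m\to\tilde\Gamma_m$. For a piece $Y$, let $\kappa(Y)$ be the least dilatation of a qc map $Y\to\tilde Y$ with boundary values $h$.

This number is finite. Indeed, corresponding periodic vertices are either both repelling, or both parabolic with the same arrangement of rays and petals. In either case the germs are qc conjugate (see \cite{Mc} for the parabolic case). The conjugacy can be adjusted in the quotient torus or the \'Ecalle cylinders to agree with $h$ on the rays. We then pull it back to the other vertices. Note that $\kappa(Y)=\kappa(f(Y))$ if $Y$ has positive depth and contains no critical point.

\begin{lemma}\label{crit}
There is a $K$ such that each $\om_i$ which is not a vertex lies in pieces $X$ of arbitrarily large depth with $\kappa(X)\le K$.
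\end{lemma}

\begin{proof}
\emph{Hyperbolic or parabolic $c_i$.} Let $P=F^k$ be the return map to the Fatou component $B$ of $\om_i$. It maps deep critical pieces $X^{j+1}\to X^j$ with degree $2$. The equality $\chi_i(f)=\chi_i(\tilde f)$ gives a conformal conjugacy $\varphi:B\to\tilde B$. Choose a domain $S\subset B$ containing the critical orbit and ending at the root in an invariant strip. The adjustment above gives a qc map $X^0\to\tilde X^0$ with boundary values $h$ that equals $\varphi$ on $S$.

Lift it to $X^1$, with boundary values $h$. On the connected set $P^{-1}(S)\cap B$, the lift equals $\varphi$ or $\varphi$ composed with the deck involution. It sends the root to the root, so it equals $\varphi$. We can therefore keep lifting, and $\kappa(X^j)$ is bounded.

\emph{Infinitely renormalizable $c_i$.} The quadratic-like maps in (c) are hybrid equivalent. A hybrid conjugacy can be prescribed on a fundamental annulus \cite{DH2}. So we can make it agree with $h$ on the boundary of one critical piece, and then on the boundaries of its pull-backs along the small Julia set.

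In the remaining cases $Q=Q_{c_i}$ has a shrinking puzzle, and $c_i$ is not Misiurewicz.

\emph{Non-persistent recurrence.} Suppose that for some $m$ there are infinitely many $n$ for which $Q^n$ is univalent on the piece of depth $m+n$ around $c_i$. We may take $m$ large. We may also assume that the points $Q^n(c_i)$ converge to a point that is not a vertex of depth $m$. Indeed, if they approach such a vertex, we increase each $n$ until the orbit leaves a fixed small neighborhood of these vertices. The pieces added in this way are not critical.

Along a subsequence, the counterparts $F^{n+1}(\om_i)$ then lie in a fixed piece $Y'\Subset Y$, where $Y$ has depth $mp_i$. The same holds for $\tilde f$. So there are uniformly qc maps $Y\to\tilde Y$ with boundary values $h$ that match these two points. Lift them univalently to pieces around the critical value, and then once more under $F$.

\emph{Persistent recurrence.} Otherwise the return times of the critical orbit to any critical piece are bounded, since a long return would pull back univalently to a piece around the critical value. Take a critical piece $X_0$ of depth $m_0$ whose closure has no vertex of depth $0$. Let $X$ be a very deep critical piece that maps onto $X_0$. The exact depths of the vertices of $X$ differ by less than $m_0$, while $\ov X$ needs more than $m_0$ steps to return. So no point of $\bd X$ returns to $\ov X$.

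The finitely many return domains $U_a\subset X$ that meet the critical orbit are therefore compactly contained in $X$ and have disjoint closures. The return map $\bigcup U_a\to X$ is a non-renormalizable box mapping, and so is its counterpart for $\tilde f$. They are combinatorially equivalent with respect to a qc extension of $h|_{\Gamma_M}$, for $M$ large.

By the rigidity theorem for box mappings (\cite{KS}, \cite[Theorem 6.1]{CDKS}), they are conjugate by a qc map that agrees with this extension on $X\sm\bigcup U_a$. (The boundaries can be made smooth by shrinking $X$ slightly.) The graph $\Gamma_M\cap(\ov X\sm\bigcup U_a)$ is connected, so by uniqueness of lifts the conjugacy equals $h$ on its iterated preimages. This bounds $\kappa$ on the critical pieces of the box mapping.
\end{proof}

We now spread these maps over the plane, as in \cite{KSS}. Choose pieces $X_i\ni\om_i$ as in Lemma~\ref{crit}, with depths between $n$ and $M$. The first entry map to $\bigcup X_i$ is univalent on each of its components.

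The set of points of the filled Julia set that never enter $\bigcup X_i$ has zero area. To see this, note that such a point $x$ is in the Julia set. Unless it is a vertex of some depth, its orbit accumulates at an interior point of a piece of depth $M$. This piece pulls back univalently along the orbit. By Koebe's theorem, $x$ is not a density point of the filled Julia set.

For $N>M$, use pulled-back $K$-qc maps on the $X_i$ and on the first entry components of depth at most $N$. Each remaining piece of depth $N$ maps univalently onto a piece of depth $M$, so its $\kappa$ is bounded independently of $N$. The total area of the remaining pieces tends to $0$. Glue these maps and let $N\to\infty$. We get a $K$-qc map of the plane that equals $h$ on $\Gamma_n$. Letting $n\to\infty$ gives a qc map $\Psi$ that equals $h$ on the basin of infinity.

The map $\Psi$ conjugates $f$ to $\tilde f$ on the Julia set. On each periodic bounded Fatou component it has the same ideal boundary values as the conformal conjugacy, because both conjugate degree $2$ circle maps. So we may replace $\Psi$ by the conformal conjugacy on all bounded Fatou components. On each small Julia set from (c), $\Psi$ agrees with the hybrid conjugacy at the preimages of the root, hence everywhere. Thus $\bar\bd\Psi=0$ almost everywhere there.

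Multiplying the Beltrami coefficient of $\Psi$ by $t$ now gives a holomorphic disk $t\mapsto f^{(t)}$ in $\chi^{-1}(c)$, of radius greater than $1$, with $f^{(0)}=f$ and $f^{(1)}=\tilde f$. The fiber is compact by Corollary~\ref{line}, so we may choose $f$ in it farthest from $\tilde f$. The subharmonic function $\|f^{(t)}-\tilde f\|^2$ then has a maximum at $0$ and vanishes at $1$. Hence the fiber is $\{\tilde f\}$.

\subsection{Irrational coordinates}

The next lemma completes the proof of Theorem~\ref{inj}, by induction on the number of irrational coordinates. Indeed, if $\chi(f)=\chi(\tilde f)$, it gives $\chi(f_s)=\chi(\tilde f_s)$ with one irrational coordinate fewer. Then $f_s=\tilde f_s$, and we let $s\to0$.

\begin{lemma}
Let $f\in\CC(f_0)$, and let $\chi_i(f)\in\bd H$ be irrational with multiplier $\rho$. For small $s>0$ there are $f_s\in\CC(f_0)$, tending to $f$ as $s\to0$, such that $\chi_j(f_s)=\chi_j(f)$ for $j\ne i$, and $\chi_i(f_s)\in H$ has multiplier $(1-s)\rho$.
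\end{lemma}

\begin{proof}
Let $X$ be a piece of depth $m$ containing $\om_i$ and exactly one point $\alpha$ of the indifferent cycle. Let $p$ be a polynomial with $p(\alpha)=0$ and $p'(\alpha)=1$ that vanishes to high order at all vertices of $\Gamma_m$. Let $\varrho$ be the hyperbolic density of the basin of infinity.

Consider a point $z$ of potential about $d^{-n}$ within hyperbolic distance $2$ of a ray of $\Gamma_m$ landing at $z_0$. Linearizing or Fatou coordinates give a constant $A$ with $|z-z_0|=O(n^{-1/A})$ and $\varrho(z)=O(|z-z_0|^{-A})$. If the order of vanishing is high enough, then
\begin{equation}\label{small}
|p(z)|\,\varrho(z)=O(n^{-2}).
\end{equation}

On $X$, let $\eta$ be the minimum of $1$ and the hyperbolic distance to $\bd X$, with $\eta=1$ on the filled Julia set. Put $\eta=0$ off $X$. By \eqref{small}, $\eta p$ is Lipschitz. So $\phi_s=\mathrm{id}-s\eta p$ is a qc homeomorphism for small $s\ge0$. Set $g_s=f\circ\phi_s$.

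The map $g_s$ is holomorphic off the closure of the collar $\{z\in X:\eta(z)<1\}$. At the points in \eqref{small}, both the Beltrami coefficient of $\phi_s$ and its hyperbolic displacement are $O(s/n^2)$. The map $f$ is a local isometry preserving the rays of $\Gamma_m$. So an orbit starting in the collar along a ray stays within distance $2$ of these rays and escapes, and the dilatation it accumulates is $1+O(s)$. Near the equipotential part of $\bd X$, orbits escape in bounded time.

Pulling back the standard structure from infinity gives a $g_s$-invariant Beltrami coefficient of norm $O(s)$, supported on the escaping set. Integrating it yields monic centered polynomials $f_s\to f$. The orbits of $\om_j$, $j\ne i$, are unchanged. The cycle of $\alpha$ now has multiplier $(1-s)\rho$, so it attracts the remaining critical point. Thus $f_s\in\CC(d)$, and it has no new parabolic cycle.

We check that $\la_{f_s}=\la_f$, working in the plane of $g_s$. The rays of $\Gamma_m$ are unchanged. Any other periodic ray lands either at a vertex or at a repelling cycle near which $g_s$ is holomorphic. Landing at such a repelling cycle is an open condition on $s$. So is landing at a given vertex, because $g_s$ and $f$ agree there to high order, uniformly in $s$. Hence the landing points move continuously and do not collide, and the periodic classes are constant. The only critical points at which rational rays land are vertices, so the preperiodic classes are constant too.

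Finally, the conjugacy is conformal almost everywhere on the non-escaping set. So it preserves the data that define $\chi_j$ for $j\ne i$.
\end{proof}

\section{Surjectivity of straightening}\label{sec:surj}

The interior of $\MM$ is dense in $\MM$. By Corollary~\ref{line}, applied to one coordinate at a time, it suffices to attain every $c\in(\operatorname{int}\MM)^{d-1}$. We use induction on the number of non-hyperbolic coordinates. If there are none, this is \cite[Theorem C]{IK}. The inductive step adapts the local argument used in \cite{IK} for the primitive case.

Let $c_i$ lie in a non-hyperbolic component $W$. Choose $b\in\bd W$ accessible by an arc in $W$. Since $b$ is a limit of hyperbolic parameters, the inductive hypothesis and Corollary~\ref{line} give $f\in\CC(f_0)$ with $\chi_i(f)=b$ and $\chi_j(f)=c_j$ for $j\ne i$.

Each critical point of $f$ is attracted to an attracting cycle or belongs to a quadratic-like restriction as in (c). These persist near $f$. For $j\ne i$, the multiplier or the straightening is a holomorphic function near $f$, because $c_j$ is an interior point \cite{DH2}. The common level set of these $d-2$ functions contains a non-constant analytic disk $\Delta$ through $f$.

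Consider a path in $\Delta$ starting at $f$, along which the $i$-th quadratic-like map has hybrid class in $\ov W$. By (Q1), the polynomials on it have no parabolic cycle, and no rational ray lands at a critical point. By (P1) their lamination is constant, so the path lies in $\CC(f_0)$.

By Theorem~\ref{inj}, the $i$-th straightening is therefore not constant on $\Delta$. It is then open and discrete over $\MM$ \cite[Chapter IV]{DH2}, so an initial segment of the access arc lifts to such a path. Thus some point of $W$ is attained, with the other coordinates unchanged. All of $W$ is obtained from this point by qc deformation along the invariant line field. We carry out the deformation on the grand orbit of the $i$-th small Julia set, which does not affect the other coordinates.

Together with Theorems~\ref{cont} and~\ref{inj}, this proves Theorem~\ref{A}.

\section{Continuity and discontinuity of tuning}\label{sec:tune}

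Separate continuity of $\tau$ follows from Corollary~\ref{line}, injectivity, and compactness of $\CC(d)$. For the rest of Theorem~\ref{B}, fix $c$ and put $g=\tau(c)$. Let $S$ be the set of $i$ with $c_i$ parabolic. For $i\in S$, let $H_i$ be the component with root $c_i$, and $Z_i$ the parabolic cycle of $g$ that attracts $\om_i$.

\subsection{Continuity}

Suppose no two critical orbits of $g$ converge to the same parabolic cycle. Then the $Z_i$ are distinct, and the critical orbits with $c_i$ Misiurewicz land on repelling cycles. Let $\mathcal X$ be the set of all limits of $f_n=\tau(c^n)$ with $c^n\to c$.

\begin{lemma}
$g$ is an isolated point of $\mathcal X$.
\end{lemma}

\begin{proof}
Let $f=\lim f_n\in\mathcal X$ be close to $g$. By (P1), the Misiurewicz indices satisfy (T3). By Proposition~\ref{count}, at most $|S|$ critical points of $f$ fall into parabolic basins. We find, for each $i\in S$, a parabolic cycle of $f$ of bounded period close to $Z_i$. Then $f$ is simple, and $f=g$ by Theorems~\ref{cont} and~\ref{inj}. After passing to a subsequence, one of three cases holds.

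\emph{Case 1: $c_i^n=c_i$.} Let $t$ be a characteristic angle of $H_i$. The ray at angle $\hat t$ lands at a parabolic point for each $f_n$, hence for $f$ by (P1). This point is close to $Z_i$, by Lemma~\ref{rays}(i) applied at $g$.

\emph{Case 2: $H_i$ is primitive and $c_i^n$ is outside its closed wake.} Each of the larger wakes in (Q4) contains $c_i^n$ for large $n$. All but finitely many of their lifted characteristic rays land at repelling points of $f$, so they form leaves of $\la_f$. Since $\la_f$ is closed, it contains a lift of the characteristic leaf of $H_i$. This is not a leaf of $\la_{f_n}$, so by (P1) it lands at a parabolic point of $f$. This point is close to $Z_i$, as in Case 1.

\emph{Case 3: neither of the above.} Let $H=H_i$ if $c_i^n$ is in the wake of $H_i$, and let $H$ be the parent of $H_i$ otherwise. Then $r_H(c_i^n)$ tends to the root of unity $r_H(c_i)$, and differs from it and from $1$. By Lemma~\ref{mu}, a limit $a(f)$ of $\hat w_H(f_n)$ is parabolic. Suppose $f$ runs through a sequence in $\mathcal X$ tending to $g$. Applying Lemma~\ref{marked} to a diagonal sequence of approximating maps shows that $a(f)$ tends to $Z_i$.
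\end{proof}

Now let $c^n\to c$. Define $b^n$ by putting $b_i^n=c_i$ when $c_i$ is parabolic or Misiurewicz, and $b_i^n=c_i^n$ otherwise. All indices are tame for $\tau(b^n)$, so $\tau(b^n)\to g$.

By the local connectivity in (Q1), we can pass from $b^n$ to $c^n$ by moving one coordinate at a time along continua in $\MM$ whose diameters tend to $0$. By separate continuity, the image of this route is a continuum joining $\tau(b^n)$ to $\tau(c^n)$. Any Hausdorff limit of these continua is a continuum in $\mathcal X$ containing $g$. By the lemma it is $\{g\}$. Thus $\tau(c^n)\to g$.

\subsection{Two attracted critical points}

Suppose a parabolic cycle $Z$ of $g$ attracts the points $\om_j$, $j\in J$, into its basins, where $|J|\ge2$. Let $l$ be the period of $Z$ and $N$ that of its basins. There are $|J|$ cycles of basins, so the points of $Z$ have total multiplicity $l+|J|N$ as fixed points of $g^N$.

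Choose non-zero reals $\sigma_j$ with sum $0$. For $j\in J$, let $c_j^n\in H_j$ have the multiplier $\rho_{j,n}$ given by
$$
\frac1{1-\rho_{j,n}}=1+\sqrt{-1}\,\sigma_jn.
$$
Keep the other coordinates fixed. Then $c^n\to c$. Suppose that $f_n=\tau(c^n)\to g$.

Since $\la_{f_n}=\la_g$, the rays that land on $Z$ land on a cycle $Z_n$ of $f_n$ of period $l$. We have $Z_n\to Z$ by Lemma~\ref{rays}. The $|J|$ attracting cycles, of period $N$, also tend to $Z$ by Lemma~\ref{marked}. These account for all fixed points of $f_n^N$ near $Z$. With $\nu_n$ the multiplier of $f_n^N$ on $Z_n$, the sum of their holomorphic indices is
$$
\frac l{1-\nu_n}+N\sum_{j\in J}\frac1{1-\rho_{j,n}}=\frac l{1-\nu_n}+N|J|.
$$
This sum is a contour integral that converges to a finite limit. But $\nu_n\to1$, a contradiction.

\subsection{A critical orbit landing on a parabolic cycle}

In the remaining case, $Z=Z_j$ has a single cycle of basins, of period $N$, and $F^m(\om_i)=z\in Z$ for some $i\ne j$ and $m\ge1$, where $F=g^{p_i}$. We use the Douady--Lavaurs theorem on parabolic implosion in the following form (see \cite[\S\S4 and 7]{Sh}).

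\begin{quote}
Let $U$ be a small neighborhood of $z$, and $\Lambda$ a compact subset of a repelling petal in $U$. There is an integer $C=C(g,U,\Lambda)$ with the following property. Suppose $f_n\to g$, and $f_n$ has a cycle of period $N$ tending to $Z$, with multiplier $\rho_n=\exp(2\pi\sqrt{-1}/(n+\sqrt2))$. Then for large $n$ the local inverse of $f_n^N$ can be iterated $n-C$ times on $\Lambda$, and the last images stay in a compact subset of $U\sm\{z\}$.
\end{quote}

Choose $U$ so that $U\sm\{z\}$ contains no $F^m$-image of a critical point of $g$. The parameter $c_i$ is Misiurewicz. Let $\theta$ be one of its angles and $t=2^{m-1}\theta$. Let $\hat t$ be the lift that $\Theta_i$ accumulates from the right. Its ray lands at $z$ and has period $N$.

Take a strictly preperiodic $\hat u_0\in\Theta_i$ slightly larger than $\hat t$, whose ray lands at an eventually repelling point outside the closure of the postcritical set. Such angles exist, because the orbit of $\om_i$ is finite and the iterates of the other small Julia sets meet $K_i$ in finitely many points. Put
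$$
\hat u_k=\hat t+d^{-Nk}(\hat u_0-\hat t)\in\Theta_i,\qquad u_k=\pi_i(\hat u_k).
$$

Fix a potential $v>0$. Let $\Lambda_k$ be the arc that starts at the landing point of the ray $\hat u_k$, follows this ray up to potential $d^{-Nk}v$, follows the equipotential to the ray $\hat t$, and then descends that ray to potential $d^{-N(k+1)}v$. Then $g^N(\Lambda_{k+1})=\Lambda_k$. The inverse branches $\Lambda_0\to\Lambda_k$ extend to a fixed neighborhood of $\Lambda_0$. They form a normal family and tend to $z$ along the ray $\hat t$. Hence $\Lambda_k\to z$, and after reindexing we may assume that all $\Lambda_k$ lie in a repelling petal in $U$. Let $C$ be the constant for a compact neighborhood of $\Lambda_0$.

Choose $\theta_k\to\theta$ with $2^{m-1}\theta_k=u_k$. The Misiurewicz parameters $c(\theta_k)$ tend to $c_i$, whose fiber is trivial \cite{Sc}. Let $c_i^n=c(\theta_{n-C})$, let $c_j^n\in\bd H_j$ have multiplier $\rho_n$, and keep the other coordinates fixed. Then $c^n\to c$. Suppose that $f_n=\tau(c^n)\to g$.

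By Lemma~\ref{marked}, the indifferent cycle of $f_n$ tends to $Z$. By (P1), the arc $\Lambda_0$ for $f_n$ tends to that for $g$. Consecutive arcs $\Lambda_k$ share a point of the ray $\hat t$. So, by induction, the arcs $\Lambda_k$ for $f_n$ are the images of $\Lambda_0$ under the iterated local inverse, for $k\le n-C$.

By Lemma~\ref{dict}, $F_n^m(\om_i(f_n))$ is the landing point of the ray $\hat u_{n-C}$, which is an endpoint of $\Lambda_{n-C}$. It therefore stays in a compact subset of $U\sm\{z\}$. But its limits are $F^m$-images of critical points of $g$, contrary to the choice of $U$. This completes the proof of Theorem~\ref{B}.

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{C}]
(i) The $\Theta_i$ have finitely many periodic boundary leaves. Let $N$ be a common multiple of their periods, and let $F$ be the set of parabolic parameters whose ray period divides $N$. If $c\in(\MM\sm F)^{d-1}$, these leaves land at repelling points of $\tau(c)$. Thickening then gives the quadratic-like restrictions. Two critical orbits can converge to the same cycle only if one of these leaves lands on it, so $\tau$ is continuous at $c$.

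(ii) Suppose $\tau$ is discontinuous at $c$. Then an iterate of $K_i$ and an iterate of $K_j$, $j\neq i$, share a periodic point of $\tau(c)$. All leaves of $\la_{f_0}$ separating the two gaps land at this point, so they are periodic and finite in number. The two Fatou components of $f_0$ are therefore joined by a finite chain of touching periodic components. Two consecutive ones belong to different cycles.

Conversely, suppose components of the $i$-th and $j$-th cycles touch. The point of contact is periodic, and its cycle meets the two critical components at internal angles $s$ and $t$. Take $c_i=c(s)$ and $c_j=c(t)$. Both critical orbits of $\tau(c)$ then converge to the cycle of contact, and Theorem~\ref{B} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The normal form in \cite{PZ} differs from ours by a translation. Let $f_0\in\LL_{\rm ren}(t)$ be the cubic that straightens to $(0,0)$. The limb $\LL(t)$ is defined by the co-landing of one leaf of $\la_{f_0}$, so it contains $\CC(f_0)$. The sets $K_1,K_2$ are the central and peripheral filled Julia sets of \cite{PZ}. They meet only at the landing point $z$ of this leaf, which has angle $t$ in $K_1$ and angle $0$ in $K_2$.

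For $(c,\nu)\in\check{\MM}_t\times\check{\MM}_0$, the point $z$ is repelling. So $\tau(c,\nu)\in\LL_{\rm ren}(t)$, and $\tau$ extends the parametrization of \cite{PZ}.

By Lemma~\ref{dict}, $\om_1$ converges to the cycle of $z$ exactly when $c\in E_t$, and $\om_2$ does so exactly when $\nu\in E_0$. This cycle is parabolic exactly when $c\in F_t$ or $\nu\in F_0$. Theorem~\ref{B} now gives the set of discontinuities.

Finally, by separate continuity every value of $\tau$ is an iterated limit of values on $\check{\MM}_t\times\check{\MM}_0$. If the restriction of $\tau$ to this set had a limit at a point, $\tau$ would be continuous there.
\end{proof}

\end{document}
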